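\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{mathabx}
\usepackage{enumitem}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\newtheorem{thmint}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{constants}{Constants}

\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubsetneq}
\newcommand{\orth}{\perp}
\newcommand{\trans}{\pitchfork}
\newcommand{\gate}{\mathfrak g}
\newcommand{\CC}{\mathcal C}
\newcommand{\s}{\mathfrak S}
\newcommand{\T}{\mathfrak T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rel}{Rel}

\newenvironment{subproof}{\smallskip\noindent\emph{Proof of Claim.}}
 {\leavevmode\unskip\penalty9999\hbox{}\nobreak\hfill\quad\hbox{$\diamondsuit$}\par\medskip}

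\title[Induced quasi-isometries and Hex]{Induced quasi-isometries, coarse retracts, and the game of Hex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Goldsborough, Hagen, Petyt, and Sisto that a quasi-isometry of a well-behaved hierarchically hyperbolic space induces a quasi-isometry of its maximal hyperbolic space. The original argument iterates a consequence of the quasiflats theorem. Ours uses only the foundations of hierarchical hyperbolicity and the fact that a game of Hex cannot end in a draw. It also gives a one-sided statement, in which the target is an arbitrary hierarchically hyperbolic space.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A hierarchically hyperbolic space (HHS) $(X,\s)$ comes with a projection $\pi_S$ to a \emph{maximal hyperbolic space} $\CC S$, the model case being the projection of a mapping class group to the curve graph. Goldsborough, Hagen, Petyt, and Sisto proved that quasi-isometries of $X$ descend along this projection, provided that the structure is \emph{well behaved} (Definition~\ref{defn:well-behaved}). They applied this to the quasi-isometry invariance of acylindrical hyperbolicity and to linear progress of Markov chains \cite{GHPS}. The purpose of this paper is to give a simpler proof of their descent theorem.

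\begin{thmint}\label{thmint:descent}
Let $(X,\s)$ and $(Y,\T)$ be well-behaved HHSs, with maximal hyperbolic spaces $\CC S$ and $\CC T$. For every quasi-isometry $f:X\to Y$ there is a quasi-isometry $\bar f:\CC S\to\CC T$ such that $\bar f\pi_S$ is at bounded distance from $\pi_Tf$. This bound and the constants of $\bar f$ depend only on the constants of $f$ and of the two structures.
\end{thmint}

Taking $(Y,\T)=(X,\s)$ gives \cite[Thm~6.10]{GHPS}, and hence the version for hierarchically hyperbolic groups, \cite[Thm~1]{GHPS}. We deduce Theorem~\ref{thmint:descent} from the following inequality, in which only the source has to be well behaved.

\begin{thmint}\label{thmint:lipschitz}
Let $(X,\s)$ be a well-behaved HHS, let $(Y,\T)$ be any HHS, and let $f:X\to Y$ be a quasi-isometry. There is a constant $C$, depending only on the constants of $f$ and of the two structures, such that for all $x,y\in X$ we have
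\[
d_T(f(x),f(y))\,\le\, C\,d_S(x,y)+C.
\]
\end{thmint}

\subsection*{Relation to earlier work}

For mapping class groups, descent follows from quasi-isometric rigidity \cite{BKMM,Bow}. The only proof of the general statement that we know of is the one in \cite{GHPS}. It applies \cite[Cor.~6.3]{BHS:quasiflats} repeatedly, pushing $f$ through a sequence of factored spaces of decreasing rank. The last of these can still be larger than $\CC S$, so a further argument is needed to recognise what remains to be coned off. Most of the difficulty lies in the cited corollary, which comes from the quasiflats theorem for HHSs. That theorem in turn rests on the cubical approximation of hulls, on Huang's theorem about quasiflats in cube complexes \cite{Hua}, and on Bowditch's work on asymptotic cones \cite{Bow}.

None of these results is used here, and there are no asymptotic cones, cube complexes, factored spaces, or induction on rank. We quote six basic facts about HHSs from \cite{BHS:II}, together with Gale's Hex theorem \cite{Gal}, which is a discrete form of the Lebesgue covering theorem.

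Several of our steps have precedents. The main one, Proposition~\ref{prop:escape}, is inspired by the principle that a sphere in a suitably maximal flat cannot be filled while avoiding its centre. This principle underlies the quasiflats theorems, and it is studied in all dimensions by Huang--Kleiner--Stadler \cite{HKS}, who also derive linear divergence statements from it. We need only a discrete version, for one box at one scale. Lemma~\ref{lem:contraction} is a form of the contraction property going back to \cite{Beh} (see also \cite{ABD}), and Lemma~\ref{lem:detour} adapts the usual proof that products have linear divergence. The reduction in Section~\ref{sec:descent} is a variant of the description of $\CC S$ as a cone-off \cite[Cor.~2.9]{BHS:asdim}, which is also used in \cite{GHPS}.

\subsection*{Outline of paper and proofs}

Section~\ref{sec:background} fixes notation and states the results that we quote. Using $f$, we may regard $\T$ as a second structure on $X$, and the task is to show that the product regions of $\s$ have bounded image in $\CC T$.

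In Section~\ref{sec:escape} we show that a point of a product region lying at a large distance $D$ from a coarse retract $K$ can double its distance from $K$ by moving $O(D)$ among product regions. The reader may keep in mind the case $X=\mathbb R^2$. If a large square centred at the point stayed within $2D$ of $K$, then we could retract it to $K$. The retracted square misses the centre, so each of its points is far from one of the two coordinate axes. The Hex theorem then gives a path that crosses one of the axes without coming near it.

In Section~\ref{sec:bounded} we take two points of a product region that are far apart in $\CC T$. Half-spaces of $\CC T$ give coarse retracts of $X$, so we can push both points out to an arbitrarily large distance $R$ while keeping them apart in $\CC T$. The new points are joined by a path of length $O(R)$ that avoids a ball of radius comparable to $R$. Such a path makes only bounded progress along the $\CC T$--geodesic between the original points, which gives the desired bound. The two theorems are deduced in Section~\ref{sec:descent}.

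\section{Background and assumptions}\label{sec:background}

\subsection{Coarse conventions}

A constant is \emph{uniform} if it depends only on the parameters of the HHS structures under discussion, including those in Definition~\ref{defn:well-behaved}. We write $O(1)$ for a uniformly bounded quantity, and $A\preceq B$ if $A\le CB+C$ for a uniform $C$. Points are \emph{close} if their distance is $O(1)$. Coarsely Lipschitz maps always have uniform constants.

A \emph{path of length $\ell$} is a coarsely Lipschitz map defined on an interval of length $\ell$. Note that if $\eps>0$ is uniform and $R$ is large, then a path of length $\preceq R$ can be traversed in $O(1)$ steps of size at most $\eps R$.

A subset $K\subseteq X$ is an \emph{$L$--retract} if there is a map $\phi:X\to K$ with $d(\phi(x),\phi(y))\le Ld(x,y)+L$ for all $x,y\in X$ and $d(z,\phi(z))\le L$ for all $z\in K$.

Hyperbolic spaces are geodesic. We write $(a|b)_o=\frac12(d(o,a)+d(o,b)-d(a,b))$, and choose the hyperbolicity constant $\delta$ so that
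\begin{equation}\label{eq:four-point}
(a|c)_o\,\ge\,\min\{(a|b)_o,(b|c)_o\}-\delta.
\end{equation}
Equivalently, $d(a,c)+d(b,o)\le\max\{d(a,b)+d(c,o),\,d(b,c)+d(a,o)\}+2\delta$.

\subsection{Hierarchically hyperbolic spaces}

Let $(X,\s)$ be an HHS in the sense of \cite[Def.~1.1]{BHS:II}. Elements of $\s$ are called \emph{domains}, and $\s_V$ is the set of domains nested in $V$. At the cost of bounded errors, we treat the bounded sets $\pi_W(x)$ and $\rho^V_W$ as points. The symbol $\rho^V_W$ is used only when $V\pnest W$ or $V\trans W$. Thus, for any $V$ and $W$, exactly one of the following holds: $W\nest V$, or $W\orth V$, or $\rho^V_W$ is defined.

For points of $X$, we write $d_W(x,y)$, $[x,y]_W$, and $(x|y)^W_o$ for the distance, a geodesic, and the Gromov product determined by their projections to $\CC W$. Fix a uniform bound $\chi$ on the cardinality of $\nest$--chains and of pairwise orthogonal sets of domains \cite[Lem.~2.1]{BHS:II}. We use the following facts, with numbering from \cite{BHS:II}.

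\begin{enumerate}[label=(H\arabic*)]
\item\label{H:df} \emph{Distance formula} (Theorem~4.5). For each sufficiently large threshold $s$, the distance $d(x,y)$ equals the sum of those $d_W(x,y)$ that are at least $s$, up to multiplicative and additive errors depending on $s$.

\item\label{H:paths} \emph{Hierarchy paths} (Theorem~4.4). Any $x,y\in X$ are joined by a uniform quasigeodesic, called a hierarchy path, whose projection to each $\CC W$ stays close to $[x,y]_W$. In particular, $d_W(z,z')\le d_W(x,y)+O(1)$ for all $z,z'$ on it.

\item\label{H:bgi} \emph{Consistency and bounded geodesic image} (Definition~1.1). There is a uniform $\kappa$ such that if $d_V(x,y)\ge\kappa$ and $\rho^V_W$ is defined, then $\rho^V_W$ is close to $[x,y]_W$.

\item\label{H:product} \emph{Product regions} (Construction~5.10). The standard product region $P_V$ consists of the points $z$ such that $\pi_W(z)$ is within a fixed uniform distance of $\rho^V_W$ whenever the latter is defined. For all $a,b\in X$ there is a point $\langle a,b\rangle_V\in P_V$ whose projection to $\CC W$ is close to $\pi_W(a)$ if $W\nest V$, and close to $\pi_W(b)$ if $W\orth V$. Also, by the partial realisation axiom, if $U\orth V$ then $\rho^U_W$ and $\rho^V_W$ are close whenever both are defined.

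\item\label{H:hull} \emph{Hulls} (Lemma~6.2 and Proposition~6.3). There is a uniform $L$ such that every nonempty $A\subseteq X$ is contained in an $L$--retract $K$, its hull, with the following property. For every $W$, each point of $\pi_W(K)$ is close to a geodesic between two points of $\pi_W(A)$.

\item\label{H:passing} \emph{Passing up} (Lemma~2.5). Let $\Rel_k(x,y)=\{W:d_W(x,y)\ge k\}$. For each sufficiently large $k$, the number of $\nest$--maximal elements of $\Rel_k(x,y)$ is bounded in terms of $k$.
\end{enumerate}

We say that two points \emph{agree} on a set of domains if their projections to each of those domains are close. The distance formula will mostly be applied in the following form, which we call \emph{comparison}.

\begin{lemma}\label{lem:comparison}
Let $\mathcal V\subseteq\s$ be finite and let $0\le m\le\chi+2$. If $d_W(x,y)\le\sum_{j=1}^md_W(x_j,y_j)+O(1)$ for all $W\notin\mathcal V$, then
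\[
d(x,y)\,\preceq\,\sum_{j=1}^md(x_j,y_j)+\sum_{V\in\mathcal V}d_V(x,y).
\]
\end{lemma}

\begin{proof}
Fix a threshold $s_0$ for \ref{H:df}. If $s\ge s_0$ is a large enough uniform constant, then for each $W\notin\mathcal V$ with $d_W(x,y)\ge s$ there is some $j$ with $d_W(x_j,y_j)\ge\frac1{2m}d_W(x,y)\ge s_0$. (If $m=0$, there is no such $W$.) Apply \ref{H:df} to $x,y$ with threshold $s$, and to each $x_j,y_j$ with threshold $s_0$.
\end{proof}

\subsection{Coordinates on product regions}

By comparison, the map $\langle\cdot,\cdot\rangle_V$ is coarsely Lipschitz. The set $F_V(b)=\{\langle a,b\rangle_V:a\in X\}$ is a uniformly quasi-isometrically embedded copy of the factor $F_V$ of $P_V$. It is coarsely connected, being a coarsely Lipschitz image of $X$. We set
\[
\gate_V(z)=\langle z,z\rangle_V,\qquad \tau_V(z)=d(z,\gate_V(z)),\qquad d_{F_V}(o,z)=d\big(\gate_V(o),\langle z,o\rangle_V\big).
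\]
These are the gate of $z$ in $P_V$, the coarse distance from $z$ to $P_V$, and the distance between the $F_V$--coordinates of $o$ and $z$. All three are coarsely Lipschitz in $z$, and comparison gives the following.
\begin{itemize}
\item $\tau_V(z)=O(1)$ if and only if $\pi_W(z)$ is close to $\rho^V_W$ whenever this is defined.
\item $d_{F_V}(o,z)\preceq d(o,z)$. Moreover, $d_{F_V}(o,z)$ changes by $O(1)$ if $z$ is replaced by a point that agrees with it on $\s_V$.
\item If $\tau_V(o)=O(1)$ and $z$ agrees with $o$ outside $\s_V$, then $d_{F_V}(o,z)=d(o,z)+O(1)$.
\end{itemize}

The next lemma says that progress in $\CC V$ can only be made near $P_V$.

\begin{lemma}\label{lem:near}
If $d_V(z,z')\ge\kappa$, then $\tau_V(z)\preceq d(z,z')$.
\end{lemma}

\begin{proof}
For each $W$, the point $\pi_W(\gate_V(z))$ is close to $\pi_W(z)$ or to $\rho^V_W$, and hence to $[z,z']_W$ by \ref{H:bgi}. Thus $d_W(z,\gate_V(z))\le d_W(z,z')+O(1)$, and comparison applies.
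\end{proof}

\subsection{Assumptions on the structure}

Call a domain $V$ \emph{unbounded} if $\CC V$ is. The following is \cite[Def.~6.9]{GHPS}, where we allow the alternative in the last item to vary with the domain.

\begin{definition}[Well behaved]\label{defn:well-behaved}
An HHS $(X,\s)$ with $\nest$--maximal domain $S$ is \emph{well behaved} if the following hold, with constants independent of the domain.
\begin{enumerate}
\item \emph{Normalisation.} Each $\pi_V$ is coarsely surjective.
\item \emph{Bounded domain dichotomy.} The bounded spaces $\CC V$ have a common bound on their diameters.
\item\label{item:products} \emph{Unbounded products.} Each unbounded $V\ne S$ is orthogonal to some unbounded domain.
\item\label{item:lines} Each unbounded $V$ satisfies at least one of the following:
\begin{enumerate}[label=(\alph*)]
\item any two points of $F_V$ lie on a biinfinite quasigeodesic of $F_V$;
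\item any point of $\CC V$ lies on a biinfinite quasigeodesic of $\CC V$;
\item the isometry group of $\CC V$ acts coboundedly.
\end{enumerate}
\end{enumerate}
\end{definition}

From now on $(X,\s)$ is well behaved. We increase $\kappa$ so that $d_V(x,y)\ge\kappa$ forces $V\in\s$ to be unbounded. By normalisation, if $V$ is unbounded then so is each $F_V(b)$.

\subsection{The Hex theorem}

Our only topological input is the following. Two points of the grid $\{0,\dots,N\}^n$ are \emph{neighbours} if they differ by at most $1$ in each coordinate.

\begin{theorem}[\cite{Gal}]\label{thm:hex}
If each point of $\{0,\dots,N\}^n$ is given one of the colours $1,\dots,n$, then for some $i$ there is a sequence of successive neighbours, all of colour $i$, from the face $\{t_i=0\}$ to the face $\{t_i=N\}$.
\end{theorem}

\section{Escaping from retracts}\label{sec:escape}

This section is devoted to the following proposition, which takes the place of the quasiflats theorem. It involves only the structure $\s$, and its hypothesis on $K$ is purely metric.

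\begin{proposition}\label{prop:escape}
For each $L$ there is a constant $C$, depending only on $L$ and the parameters of $(X,\s)$, such that the following holds. Let $K\subseteq X$ be an $L$--retract, let $V$ be unbounded, and let $x\in P_V$ have $D=d(x,K)\ge C$. Then there are an unbounded $V'\nest V$ and a point $x'\in P_{V'}$ with
\[
d(x,x')\le CD\quad\text{and}\quad d(x',K)\ge2D.
\]
\end{proposition}

Fix $K$, $V$, and $x$. In this section uniform constants may depend on $L$, but never on $D$, and we assume that $D$ exceeds a sufficiently large uniform constant.

We first look near $x$ for an orthogonal family that cannot be refined or extended. Given pairwise orthogonal domains $V_1,\dots,V_n$, call a domain \emph{spare} if it is properly nested in one of the $V_i$ or orthogonal to all of them.

\begin{lemma}\label{lem:centre}
There are a uniform $c>0$, a point $p$ with $d(x,p)\le D/2$, and pairwise orthogonal unbounded domains $V_1,\dots,V_n$ with $V_1\nest V$, such that:
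\begin{enumerate}
\item $\tau_{V_i}(p)=O(1)$ for all $i$;
\item every $z$ with $d(p,z)\le cD$ agrees with $p$ on all spare domains.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $p=x$ and the single domain $V_1=V$. As long as there is an unbounded spare domain $W$ with $\tau_W(p)\le D/(2\chi^2)$, make the following move. Replace $p$ by $\gate_W(p)$. If $W\pnest V_i$, replace $V_i$ by $W$, and otherwise append $W$ to the list.

The list remains pairwise orthogonal, so it has at most $\chi$ entries, and each entry takes at most $\chi$ values. The process therefore stops after fewer than $\chi^2$ moves, with $d(x,p)\le D/2$.

After a move, the new point lies in $P_W$. If $V_j$ is another entry of the new list and $\rho^{V_j}_Z$ is defined, then $\pi_Z(\gate_W(p))$ is close to $\pi_Z(p)$ or to $\rho^W_Z$. Both are close to $\rho^{V_j}_Z$, the former by induction and the latter because $W\orth V_j$. As there are boundedly many moves, this proves the first item.

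When the process stops, every unbounded spare $W$ has $\tau_W(p)>D/(2\chi^2)$. By Lemma~\ref{lem:near}, if $c$ is small enough then $d_W(p,z)<\kappa$ whenever $d(p,z)\le cD$. The same inequality is automatic for bounded $W$.
\end{proof}

Fix this data, and define
\[
h_i(z)\,=\,d_{V_i}(p,z)+\tau_{V_i}(z).
\]
One should think of $h_i$ as the distance to a wall through $p$, dual to the direction $V_i$. The next lemma says that these $n$ walls meet only near $p$.

\begin{lemma}\label{lem:walls}
For all $z\in X$ we have:
\begin{enumerate}
\item $\min\{D,d(p,z)\}\preceq\max_ih_i(z)$;
\item $\min\{D,d_{F_{V_i}}(p,z)\}\preceq d_{V_i}(p,z)$ for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $z'$ on a hierarchy path from $p$ to $z$ with $\min\{D,d(p,z)\}\preceq d(p,z')\le cD$. Then $z'$ agrees with $p$ on spare domains, and $d_W(p,z')\le d_W(p,z)+O(1)$ for all $W$. If $W$ is neither spare nor one of the $V_i$, then some $\rho^{V_i}_W$ is defined. In that case $p$ and $\gate_{V_i}(z)$ agree on $W$, so $d_W(p,z')\le d_W(z,\gate_{V_i}(z))+O(1)$. Comparison with $\mathcal V=\{V_1,\dots,V_n\}$ gives $d(p,z')\preceq\sum_ih_i(z)$, which proves the first item.

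For the second, let $\bar z=\langle z,p\rangle_{V_i}$, so that $d(p,\bar z)=d_{F_{V_i}}(p,z)+O(1)$. The point $\bar z$ agrees with $p$ outside $\s_{V_i}$. For $j\ne i$, every element of $\s_{V_i}$ is orthogonal to $V_j$, so $h_j(\bar z)=O(1)$. Also $h_i(\bar z)=d_{V_i}(p,z)+O(1)$. Now apply the first item to $\bar z$.
\end{proof}

Next we find a path crossing each wall. This is the only use of Definition~\ref{defn:well-behaved}.\eqref{item:lines}, without which Theorem~\ref{thmint:descent} is false \cite[Ex.~6.12]{GHPS}.

\begin{lemma}\label{lem:axes}
There is a uniform $c'\in(0,1)$ such that the following holds with $s=c'D$. For each $i$ and each $R\ge D$ there is a path $\gamma_i:[-R,R]\to X$ with $\gamma_i(0)$ close to $p$, such that
\[
d_{F_{V_i}}(p,\gamma_i(t))\succeq|t|\ \text{ for all }t,\qquad\text{and}\qquad\big(\gamma_i(-s)\,\big|\,\gamma_i(s)\big)^{V_i}_p=O(1).
\]
All constants are independent of $R$.
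\end{lemma}

\begin{proof}
In each case below, the two halves of $\gamma_i$ are uniform quasigeodesics whose points agree with $p$ outside $\s_{V_i}$. This gives the first estimate.

In case (a), take $\gamma_i$ to be part of a biinfinite uniform quasigeodesic in $F_{V_i}(p)$, with $\gamma_i(0)$ close to $p$. If $c'$ is small, then $\gamma_i[-s,s]$ lies within $cD$ of $p$, so by Lemma~\ref{lem:centre} its points agree with $p$ on every domain other than $V_i$. By comparison, $\pi_{V_i}\gamma_i$ is a uniform quasigeodesic on $[-s,s]$, and the Morse lemma bounds the Gromov product.

In cases (b) and (c), there are pairs of points of $\CC V_i$, both arbitrarily far from $\pi_{V_i}(p)$, whose Gromov product at $\pi_{V_i}(p)$ is $O(1)$. For (b) this is the Morse lemma, and for (c) we translate a long geodesic so that its midpoint is close to $\pi_{V_i}(p)$. By normalisation, such a pair is close to the projection of a pair $a^-,a^+\in F_{V_i}(p)$. Let the halves of $\gamma_i$ be initial segments of hierarchy paths from $p$ to $a^-$ and $a^+$. They project close to $[p,a^\pm]_{V_i}$, so the Gromov product in the statement is at most $(a^-|a^+)^{V_i}_p+O(1)$.
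\end{proof}

The paths $\gamma_i$ span a box centred at $p$, which will be our Hex board.

\begin{proof}[Proof of Proposition~\ref{prop:escape}]
Let $R=\Lambda D$, where $\Lambda\ge1$ is a uniform constant to be chosen below. Define $q:[-R,R]^n\to P_{V_1}$ by
\[
q(t)\,=\,\big\langle\gamma_1(t_1),\big\langle\gamma_2(t_2),\dots\langle\gamma_n(t_n),p\rangle_{V_n}\dots\big\rangle_{V_2}\big\rangle_{V_1}.
\]
This map is coarsely Lipschitz, and $q(0)$ is close to $p$. Since the $V_i$ are pairwise orthogonal, $q(t)$ agrees with $\gamma_i(t_i)$ on $\s_{V_i}$, so
\begin{equation}\label{eq:depth}
d_{F_{V_i}}(p,q(t))\,\succeq\,|t_i|.
\end{equation}
If $d(q(t),K)\ge2D$ for some $t$, then we are done, with $x'=q(t)$ and $V'=V_1$. Suppose not. We shall bound $D$ uniformly.

Let $\phi:X\to K$ be the retraction, and let $\beta_t$ be a hierarchy path from $q(t)$ to $\phi q(t)$. As $d(q(t),K)<2D$, the path $\beta_t$ has length $\preceq D$. None of the constants so far depends on $\Lambda$, so we can make the following uniform choices, in order.

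\begin{constants}\quad
\begin{itemize}
\item $\Lambda$ is such that $d_{F_{V_i}}(p,z)\ge D$ whenever $z\in\beta_t$ and $|t_i|=R$. It exists by \eqref{eq:depth}.
\item $\eta>0$ is such that every $z\in K$ has $h_i(z)\ge\eta D$ for some $i$, and such that $d_{V_i}(p,z)\ge\eta D$ whenever $z=q(t)$ with $|t_i|\ge s$, or $z\in\beta_t$ with $|t_i|=R$. It exists by Lemma~\ref{lem:walls}, in view of the bound $d(p,K)\ge D/2$, of \eqref{eq:depth}, and of the choice of $\Lambda$.
\item $\eps>0$ is such that $d(z,z')\le\eps D$ implies $d_{V_i}(z,z')\le\eta D/4$, and implies $d_{V_i}(z,z')<\kappa$ if moreover $\tau_{V_i}(z)\ge\eta D/2$. It exists by Lemma~\ref{lem:near}.
\item $N$ is such that $\phi q$ sends neighbours in the evenly spaced grid of $(N+1)^n$ points of $[-R,R]^n$ to points at distance at most $\eps D$.
\end{itemize}
\end{constants}

The following function detects one side of the $i$th wall:
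\[
u_i(z)\,=\,\min\big\{(\gamma_i(s)|z)^{V_i}_p,\ \eta D/4\big\}.
\]
Let $e_i$ be the $i$th basis vector of $\mathbb R^n$. Since $q(\pm se_i)$ agrees with $\gamma_i(\pm s)$ on $V_i$, Lemma~\ref{lem:axes} and the choice of $\eta$ give
\begin{equation}\label{eq:sides}
u_i(q(-se_i))=O(1)\quad\text{and}\quad u_i(q(se_i))=\eta D/4.
\end{equation}

\begin{claim*}
If $h_i(z)\ge\eta D$ and $d(z,z')\le\eps D$, then $|u_i(z)-u_i(z')|\le\kappa+\delta$.
\end{claim*}

\begin{subproof}
If $\tau_{V_i}(z)\ge\eta D/2$, then $d_{V_i}(z,z')<\kappa$, which suffices. Otherwise $d_{V_i}(p,z)\ge\eta D/2$, so $(z|z')^{V_i}_p\ge d_{V_i}(p,z)-d_{V_i}(z,z')\ge\eta D/4$. Now \eqref{eq:four-point} gives $u_i(z')\ge u_i(z)-\delta$ and $u_i(z)\ge u_i(z')-\delta$.
\end{subproof}

Colour each grid point $t$ with an index $i$ such that $h_i(\phi q(t))\ge\eta D$. Theorem~\ref{thm:hex} provides an $i$ and successive neighbours $t^0,\dots,t^m$ of colour $i$, with $t^0_i=-R$ and $t^m_i=R$. Removing repetitions, we may assume that $m<(N+1)^n$.

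Travel from $q(-se_i)$ to $q(t^0)$ along the $q$--image of a straight segment, and then along $\beta_{t^0}$. Continue through the points $\phi q(t^0),\dots,\phi q(t^m)$. Finally, go back along $\beta_{t^m}$ to $q(t^m)$, and along the $q$--image of a straight segment to $q(se_i)$. By the choice of $\eta$ and of the colouring, $h_i\ge\eta D$ throughout. The four paths involved have length $\preceq D$, so the whole trip can be made in $O(1)$ steps of size at most $\eps D$. By the claim, $u_i$ changes by $O(1)$ in total, and \eqref{eq:sides} gives $D=O(1)$, as required.
\end{proof}

\section{Bounded projections of product regions}\label{sec:bounded}

In this section $\T$ is a second, arbitrary HHS structure on $X$, with $\nest$--maximal domain $T$. Proposition~\ref{prop:escape} may replace a domain by a smaller one, so we group the product regions of $\s$ into sets that are unaffected by this. For an unbounded $U\in\s$, let
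\[
Q_U\,=\,\bigcup\{P_V\,:\,V\in\s\text{ is unbounded and }V\orth U\}.
\]
Our aim is the following.

\begin{proposition}\label{prop:bounded}
For every unbounded $U\in\s$ and all $x,y\in Q_U$, we have $d_T(x,y)=O(1)$.
\end{proposition}

We need two lemmas, one for each structure. The first says that progress along $[x,y]_T$ is expensive far away from $x$ and $y$.

\begin{lemma}\label{lem:contraction}
There is a uniform $M$ such that the following holds. Let $x,y,z,z'\in X$, and write $\sigma(\cdot)=(y|\cdot)^T_x$. If $|\sigma(z)-\sigma(z')|\ge M$, then $d(x,z)\preceq d(x,y)+d(z,z')$.
\end{lemma}

\begin{proof}
By the triangle inequality we are free to swap $z$ and $z'$, so assume that $\sigma(z')\ge\sigma(z)+M$. This means that
\begin{equation}\label{eq:quadrilateral}
d_T(x,z')+d_T(y,z)\,\ge\,d_T(x,z)+d_T(y,z')+2M.
\end{equation}
By comparison in $\T$, it suffices to show that $d_W(x,z)\le d_W(x,y)+d_W(z,z')+O(1)$ for all $W\in\T$. If $M>\delta$, then the four-point condition bounds the left side of \eqref{eq:quadrilateral} by $d_T(x,y)+d_T(z,z')+2\delta$, which settles the case $W=T$.

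For $w\in[x,z]_T$ and $w'\in[y,z']_T$, the left side of \eqref{eq:quadrilateral} is at most $d_T(x,z)+d_T(y,z')+2d_T(w,w')$. These two geodesics are therefore at distance at least $M$. If $M$ is large and $W\ne T$, then $\rho^W_T$ cannot be close to both, so by \ref{H:bgi} one of $d_W(x,z)$ and $d_W(y,z')$ is $O(1)$. Either bound gives the required inequality.
\end{proof}

The second lemma says that $Q_U$ has linear divergence in $X$.

\begin{lemma}\label{lem:detour}
Let $U\in\s$ be unbounded, let $o\in X$, and let $R\ge\tau_U(o)$. Suppose that $z,z'\in Q_U$ satisfy $R\le d(o,z)\preceq R$ and $R\le d(o,z')\preceq R$. Then they are joined by a path of length $\preceq R$ along which $d(o,\cdot)\succeq R$.
\end{lemma}

\begin{proof}
Choose $u\in F_U(o)$ with $d(\gate_U(o),u)=R+O(1)$, so that $d(o,u)\preceq R\preceq d_{F_U}(o,u)$. By symmetry, it suffices to join $z$ to $u$. Let $V\orth U$ be unbounded with $z\in P_V$, and let $w=\langle o,z\rangle_V$.

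If $d(w,z)\ge R/2$, set $z_1=z$. Otherwise $d(o,w)\ge R/2$, and we follow a hierarchy path from $z$ to a point $z_1\in F_V(z)$ with $d(w,z_1)=R+O(1)$. Each point $v$ of this path agrees with $w$ outside $\s_V$, and $o$ agrees with $w$ on $\s_V$, so comparison gives $d(o,v)\succeq d(o,w)\ge R/2$. In both cases, using comparison for the last inequality, we have
\[
d(z,z_1)\,\preceq\,R\,\preceq\,d(w,z_1)\,\preceq\,d_{F_V}(o,z_1).
\]

Now let $z_2=\langle z_1,u\rangle_V$. As $z_1\in P_V$, we have $d(z_1,z_2)\preceq d(z_1,u)\preceq R$. Follow hierarchy paths from $z_1$ to $z_2$ and from $z_2$ to $u$. Points of the first agree with $z_1$ on $\s_V$, so they have $d_{F_V}(o,\cdot)\succeq R$. Points of the second agree with $u$ on $\s_U$, so they have $d_{F_U}(o,\cdot)\succeq R$. Hence $d(o,\cdot)\succeq R$ along both.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
Let $L$ be given by \ref{H:hull} for $\T$, and let $C=C(L)$ be given by Proposition~\ref{prop:escape}. Write $\sigma(\cdot)=(y|\cdot)^T_x$, and let $\mu$ be a uniform constant, to be chosen in a moment. We may assume that $d_T(x,y)\ge\mu$, so that $A=\{z\in X:\sigma(z)\ge\mu\}$ contains $y$. Let $K$ be the hull of $A$ in $\T$.

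By \eqref{eq:four-point}, any $a,b\in A$ have $(a|b)^T_x\ge\mu-\delta$. A point $w\in[a,b]_T$ has $(a|w)^T_x\ge(a|b)^T_x$, and so $(y|w)^T_x\ge\mu-2\delta$. Hence $\sigma\ge\mu-O(1)$ on $K$, with error independent of $\mu$. Since $\sigma$ is coarsely Lipschitz and $\sigma(x)=0$, we can fix $\mu$ so that $d(x,K)\ge C$.

If $V'\nest V\orth U$ then $V'\orth U$. We can therefore iterate Proposition~\ref{prop:escape} to get points $x=x_0,x_1,\dots$ of $Q_U$ whose distances $D_k=d(x_k,K)$ satisfy
\[
d(x_k,x_{k+1})\le CD_k\quad\text{and}\quad 2D_k\le D_{k+1}\le(C+1)D_k.
\]
In particular, $D_k-D_0\le d(x,x_k)\le CD_k$. Given $R>D_0$, let $x'$ be the first $x_k$ with $D_k\ge3R$. As $x'\notin A$, we have
\[
2R\le d(x,x')\preceq R\quad\text{and}\quad\sigma(x')<\mu.
\]
Now exchange the roles of $x$ and $y$, noting that $(x|\cdot)^T_y=d_T(x,y)-\sigma$. For all large $R$, this gives $y'\in Q_U$ with
\[
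2R\le d(y,y')\preceq R\quad\text{and}\quad\sigma(y')>d_T(x,y)-\mu.
\]

Take $R$ large in terms of $x$, $y$, and $U$. Lemma~\ref{lem:detour}, with $o=x$, joins $x'$ to $y'$ by a path of length $\preceq R$ along which $d(x,\cdot)\succeq R$. As $R$ is much larger than $d(x,y)$, Lemma~\ref{lem:contraction} gives a uniform $\eps>0$ such that $\sigma$ differs by less than $M$ on points of this path at distance at most $\eps R$. The path can be traversed in $O(1)$ such steps, so
\[
d_T(x,y)-2\mu\,<\,\sigma(y')-\sigma(x')\,=\,O(1).\qedhere
\]
\end{proof}

\section{Descent of quasi-isometries}\label{sec:descent}

It remains to cover a hierarchy path that makes little progress in $\CC S$ by boundedly many of the sets $Q_U$. This is where unbounded products are used.

\begin{proof}[Proof of Theorem~\ref{thmint:lipschitz}]
Precomposing the projections of $\T$ with $f$ makes $\T$ an HHS structure on $X$, with parameters controlled by those of $(Y,\T)$ and $f$ \cite[Prop.~1.10]{BHS:II}. We are then in the setting of Section~\ref{sec:bounded}, and must show that $d_T(x,y)\preceq d_S(x,y)$.

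Since $\CC S$ is geodesic and $\pi_S$ is coarsely surjective, there is a uniform $k$ such that any $x,y\in X$ are joined by a sequence of at most $d_S(x,y)+2$ points in which consecutive terms have $d_S<k$. We may take $k\ge\kappa$, and large enough for \ref{H:passing}. It thus suffices to bound $d_T(x,y)$ when $d_S(x,y)<k$.

Let $W_1,\dots,W_m$ be the $\nest$--maximal elements of $\Rel_k(x,y)\subseteq\s$. By \ref{H:passing}, $m=O(1)$. Each $W_j$ is unbounded and different from $S$, so Definition~\ref{defn:well-behaved}.\eqref{item:products} provides an unbounded $U_j\orth W_j$.

Let $\gamma$ be a hierarchy path from $x$ to $y$ for $\s$. By \ref{H:df} and \ref{H:paths}, there is a uniform $\ell$ such that any $z,z'\in\gamma$ with $d(z,z')\ge\ell$ have $d_W(z,z')\ge\kappa$ for some $W\in\Rel_k(x,y)$. If $d(x,y)\le2\ell$ then we are done, as $\pi_T$ is coarsely Lipschitz. Otherwise, for each $z\in\gamma$ there is $z'\in\gamma$ with $\ell\le d(z,z')\le\ell+O(1)$. By Lemma~\ref{lem:near}, $z$ is close to $P_W$ for some $W\in\Rel_k(x,y)$. This $W$ is unbounded and nested in some $W_j$, so $P_W\subseteq Q_{U_j}$.

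By Proposition~\ref{prop:bounded}, the path $\pi_T\gamma$ is therefore covered by $m$ sets of diameter $O(1)$. As it is coarsely Lipschitz, its diameter is $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmint:descent}]
Applying Theorem~\ref{thmint:lipschitz} to $f$ and to a quasi-inverse of $f$ gives
\[
d_S(x,y)\,\preceq\,d_T(f(x),f(y))\,\preceq\,d_S(x,y),
\]
with constants that also depend on those of $f$. By normalisation, there is a map $\iota:\CC S\to X$ with $\pi_S\iota$ close to the identity. Set $\bar f=\pi_Tf\iota$. The inequalities show that $\bar f$ is a quasi-isometric embedding and, taking $y=\iota\pi_S(x)$, that $\bar f\pi_S(x)$ is close to $\pi_Tf(x)$. Since $f$ and $\pi_T$ are coarsely surjective, so is $\bar f$.
\end{proof}

\end{document}
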